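# A sign-flipping proof that the expected signature of stopped Brownian motion has finite radius of convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Ni proved that the expected signature of Brownian motion, stopped on leaving a bounded $C^{2,\alpha}$ domain of $\mathbb R^d$ with $2\le d\le 8$, has finite radius of convergence at every starting point. We give a one-page proof, valid for all $d\ge2$ and all bounded open sets. Reversing the order of the increments on a unit time interval preserves Wiener measure and changes the sign of the Lévy area. An alternating sum over $n$ such reversals turns one coordinate of the signature into a product of $n$ Lévy areas. The triangle inequality and the shuffle identity then give a geometric lower bound for the expected signature.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be bounded and open. Let $B$ be a standard Brownian motion started at $x\in\Omega$, and let $\tau=\inf\{t\ge 0:B_t\notin\Omega\}$. For a word $u=i_1\dots i_m$ of length $|u|=m$ in the letters $1,\dots,d$, define the iterated Stratonovich integral

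$$
S^u_{s,t}=\int_{s<t_1<\dots<t_m<t}\circ\, dB^{i_1}_{t_1}\cdots\circ dB^{i_m}_{t_m},\qquad S^{\emptyset}_{s,t}=1 .
$$

The *signature* $S_{s,t}$ is the formal tensor series in which $e_{i_1}\otimes\dots\otimes e_{i_m}$ has coefficient $S^u_{s,t}$. The *expected signature* $\Phi$ has coefficients $\Phi^u=\mathbb E\,S^u_{0,\tau}$. These expectations exist; the appendix recalls why.

Write $\Phi_m$ for the part of $\Phi$ of degree $m$. The *radius of convergence* $R$ of $\Phi$ is that of the power series $\sum_m\|\Phi_m\|\lambda^m$, where $\|\cdot\|$ is the projective tensor norm. We use only the inequality $\|\Phi_m\|\ge|\Phi^u|$ for $|u|=m$. It holds equally for the injective, Hilbert–Schmidt and coordinate $\ell^1$ norms.

### Previous results

Lyons and Ni [8] proved that $R>0$ for sufficiently smooth domains. Chevyrev and Lyons [3] showed that an expected signature with infinite radius determines the law of the signature, so it was natural to ask whether $R=\infty$. The answer is negative.

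* Boedihardjo, Diehl, Mezzarobba and Ni [1] proved $R<\infty$ at the centre of the unit disc. They solved a PDE system for the hyperbolic development of $\Phi$ in Bessel functions and located a pole.
* Li and Ni [6, Theorem 1.1] proved $R<\infty$ at every point of every bounded $C^{2,\alpha}$ domain, for $2\le d\le8$. Their proof adds Schauder estimates, an average over rotated domains, and computer-assisted Bessel estimates in each dimension.
* In a 2026 preprint, Zhao [9, Corollary 19.8] obtained $0<R<\infty$ for all bounded open sets and all $d\ge2$. This is deduced from an estimate for general Brownian stopping times, proved using stochastic calculus: the coordinate $\ell^1$ radius lies between $\sqrt\beta/(\sqrt8\,d)$ and $4\sqrt\beta$, where $\beta$ is the exponential moment threshold of the stopping time. This is the strongest previous result we know.

### The result

**Theorem.** *For each $d\ge2$ there is a constant $\kappa_d>0$ with the following property. Let $\Omega\subset\mathbb R^d$ be bounded and open, let $x\in\Omega$, and put $\delta=\operatorname{dist}(x,\partial\Omega)$. Then*

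$$
\max_{|u|=4n}|\Phi^u|\ \ge\ (\kappa_d\,\delta)^{4n}\qquad\text{for every }n\ge1 .
$$

*In particular, $R\le 1/(\kappa_d\delta)<\infty$.*

This contains the theorem of Li and Ni.

**What is new.** The contribution is the proof, which rests on one finite algebraic identity, equation (3) below. Unlike [1, 6], it needs no matrix development, differential equation, special function or numerical computation. Unlike [9], it does not compare $R$ with exponential moments of $\tau$. Once $\Phi$ is defined, it uses neither Itô's formula nor any martingale argument, and it sums no infinite series. It also gives a lower bound at *every* level $4n$, whereas finiteness of $R$ gives one only along an unspecified subsequence.

Finiteness of $R$ in this generality is due to Zhao. We do not recover Zhao's estimate for general stopping times, or its constants.

**Borrowed ideas.** Bounding second moments of the signature through the shuffle identity is an idea of Chevyrev and Lyons [3]. Reordering Brownian increments to change the sign of the Lévy area is familiar from antithetic simulation [5]. Reading off the lowest term of a product of differences of signatures is a classical device in Chen's theory of iterated integrals [2].

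## 2. Standard facts about the signature

Almost surely, the signatures of the dyadic polygonal approximations of $B$ converge to $S_{s,t}$, coefficient by coefficient and locally uniformly in $(s,t)$ [4, Chapters 9 and 13]. Thus the signature is a fixed measurable function of the path, and no filtration is needed to define it. It inherits two identities from polygonal paths [7, Chapter 2]. Almost surely they hold at all times simultaneously, and hence also at random times.

* **Chen's identity.** For $r\le s\le t$, we have $S_{r,t}=S_{r,s}\otimes S_{s,t}$.
* **Shuffle identity.** If $|w|=m$, then $(S^w_{s,t})^2=\sum_u S^u_{s,t}$. The sum runs over the $\binom{2m}{m}$ interleavings $u$ of two copies of $w$, counted with multiplicity. Each has length $2m$.

## 3. Proof of the theorem

Translating $\Omega$ and $x$ does not change $\Phi$. By Brownian scaling, dilating them by a factor $r$ multiplies $\Phi_m$ by $r^m$. So we may assume that $x=0$ and $\delta=2\sqrt d$. Then $(-2,2)^d\subset\Omega$.

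Fix $n\ge1$. Let $w=1212\dots12$ have length $2n$, and put $X=S^w_{0,\tau}$. Call the restriction of $B$ to $[k-1,k]$ its $k$-th *piece*. The Lévy area and the diameter of this piece are

$$
A_k=\tfrac12\big(S^{12}_{k-1,k}-S^{21}_{k-1,k}\big),\qquad
D_k=\max_{s,t\in[k-1,k]}|B_t-B_s|_\infty .
$$

Let $Q=[-1,1]^d$, and define the event

$$
G=\{D_k<1\text{ and }B_k\in Q\text{ for }k=1,\dots,n\}.
$$

We shall show that, for a constant $c>0$ depending only on $d$,

$$
c^n\ \le\ \mathbb E\big[\,|A_1\cdots A_n|\,;\,G\,\big]\ \le\ \mathbb E|X|\ \le\ 4^n\max_{|u|=4n}|\Phi^u|^{1/2}. \tag{1}
$$

This gives $\max_{|u|=4n}|\Phi^u|\ge(\sqrt c/2)^{4n}$, which is the theorem with $\kappa_d=\sqrt c/(4\sqrt d)$.

### The middle inequality: flipping pieces

To *flip* the $k$-th piece is to take its increments in the opposite order. That is, we replace

$$
B_{k-1+t}\quad\text{by}\quad B_{k-1}+(B_k-B_{k-t}),\qquad 0\le t\le1 .
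$$

This leaves both endpoints fixed. Let $P_k$ and $\widetilde P_k$ be the signatures of the piece before and after the flip. They agree in degrees $0$ and $1$.

In degree $2$ they are transposes of each other. Indeed, a polygon with steps $v_1,\dots,v_N$ has degree-two term $\sum_{a<b}v_a\otimes v_b+\frac12\sum_a v_a\otimes v_a$. Reversing the order of the steps transposes this tensor, and the relation passes to the limit. Hence

$$
P_k-\widetilde P_k\ \text{ vanishes in degrees }0\text{ and }1,\text{ and its coefficient of }e_1\otimes e_2\text{ is }2A_k. \tag{2}
$$

For $I\subset\{1,\dots,n\}$, let $T_IB$ be the path obtained by flipping the pieces with index in $I$. The increments of $B$ on different pieces, and those after time $n$, are independent. Also, if $W$ is a Brownian motion from $0$ on $[0,1]$, then so is $t\mapsto W_1-W_{1-t}$. Therefore $T_IB$ is a Brownian motion from $0$. Let $Z_I$ be its signature up to its own exit time from $\Omega$. Then $Z_I^w$ has the same law as $X$.

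On $G$, each of the first $n$ pieces, flipped or not, starts in $Q$ and has diameter less than $1$. So all the paths $T_IB$ stay in $(-2,2)^d\subset\Omega$ up to time $n$. From time $n$ on they coincide with $B$. They therefore share the exit time $\tau>n$ and the final signature $S_{n,\tau}$. By Chen's identity and distributivity, almost surely on $G$,

$$
\sum_I(-1)^{|I|}Z_I=(P_1-\widetilde P_1)\otimes\dots\otimes(P_n-\widetilde P_n)\otimes S_{n,\tau}.
$$

By (2), a term of degree $2n$ on the right must take degree exactly $2$ from each of the first $n$ factors, and the constant term $1$ from the last. Comparing coefficients of $w$ gives

$$
\boxed{\ \sum_I(-1)^{|I|}Z_I^w=2^nA_1\cdots A_n\quad\text{almost surely on }G.\ } \tag{3}
$$

The sum has $2^n$ terms, and $\mathbb E|Z^w_I|=\mathbb E|X|$ for each. The triangle inequality now gives the middle inequality in (1).

### The left inequality: staying in the cube

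Put $c=2^{-d}\,\mathbb E[\,|A_1|\,;\,D_1<1\,]$. The event $\{D_1<1\}$ has positive probability. Moreover,

$$
A_1=\int_0^1\big(B^1_t-\tfrac12B^1_1\big)\,dB^2_t
$$

is a nondegenerate Gaussian variable conditionally on $B^1$, so it is almost surely nonzero. Hence $c>0$.

Let $\sigma$ range over the $2^d$ diagonal matrices with diagonal entries $\pm1$. Each $\sigma B$ is a Brownian motion with the same $|A_1|$ and $D_1$ as $B$. If $y\in Q$ and $D_1<1$, then $y+\sigma B_1\in Q$ for at least one $\sigma$: choose the signs so that $y^i(\sigma B_1)^i\le0$ for all $i$. Thus, for every $y\in Q$,

$$
\mathbb E\big[|A_1|;\,D_1<1,\ y+B_1\in Q\big]
=2^{-d}\sum_\sigma\mathbb E\big[|A_1|;\,D_1<1,\ y+\sigma B_1\in Q\big]\ \ge\ c. \tag{4}
$$

The triple $(A_k,D_k,B_k-B_{k-1})$ is independent of the path up to time $k-1$ and has the law of $(A_1,D_1,B_1)$. Condition on that path and apply (4) with $y=B_{k-1}$, successively for $k=n,n-1,\dots,1$. This gives the left inequality in (1).

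### The right inequality: one shuffle

By the Cauchy–Schwarz inequality and the shuffle identity,

$$
(\mathbb E|X|)^2\le\mathbb E X^2\le\binom{4n}{2n}\max_{|u|=4n}|\Phi^u|\le16^n\max_{|u|=4n}|\Phi^u| .
$$

This proves (1), and with it the theorem. $\qquad\blacksquare$

## 4. Remarks

**The dimension.** The hypothesis $d\ge2$ is used only to have a Lévy area, and it is necessary. For $d=1$ the signature is $\exp(B_\tau-x)$. Since $B_\tau$ is bounded, $R=\infty$.

**Random and fixed times.** The stopped path can contain $n$ pieces of unit size at a cost that is only exponential in $n$. On a fixed time interval, $n$ equal pieces have areas of order $1/n$. The same argument then gives only a lower bound of the form $(c'/n)^n$ for $\mathbb E|X|$. This is consistent with the infinite radius of convergence at deterministic times.

## Appendix: existence of the expected signature

The statement of Li and Ni presupposes that $\Phi$ exists, which is known from [8]. We recall the routine argument to show that it needs no boundary regularity.

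On $\{\tau>k\}$, each of the first $k$ unit-time increments of $B$ has length at most $\operatorname{diam}\Omega$. So $\mathbb P(\tau>k)\le q^k$ for some $q<1$, and $\tau$ has all moments.

Let $M^u=\sup_{t\le\tau}|S^u_{0,t}|$. This variable is bounded when $|u|\le1$. For a word $u$ and letters $i,j$, the Itô form of the Stratonovich integral is

$$
S^{uij}_{0,t}=\int_0^tS^{ui}_{0,s}\,dB^j_s+\tfrac12\mathbf 1_{\{i=j\}}\int_0^tS^u_{0,s}\,ds .
$$

For $2\le p<\infty$, the Burkholder–Davis–Gundy inequality gives

$$
\|M^{uij}\|_{L^p}\le C_p\|\sqrt\tau\,M^{ui}\|_{L^p}+\tfrac12\|\tau M^u\|_{L^p}.
$$

By the Cauchy–Schwarz inequality and induction on the length of the word, every $M^u$ has all moments. In particular, every $S^u_{0,\tau}$ is integrable.
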